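\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathrm D}
\newcommand{\e}{\varepsilon}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dy}{\,\mathrm dy}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}
\title[The Lavrentiev gap and the shape of the domain]{The Lavrentiev gap for convex, vectorial integral functionals and the shape of the domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

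\begin{abstract}
We study functionals
$$F(u)=\int_\Omega J(x,\D u)\dx,\qquad u\in g+W^{1,p}_0(\Omega)^m,$$
where $J$ is convex in the gradient, has $(p,q)$-growth and satisfies the usual stability estimate in $x$. For a bounded $C^{1,\beta}$ domain $\Omega\subset\R^d$ we prove that all these functionals, for all $m$, are free of a Lavrentiev gap if and only if $\frac1p-\frac1q\le\frac1{d-1}$ or $\Omega$ is star-shaped with respect to a ball. In every other case we construct a continuous integrand for which the Lavrentiev phenomenon occurs with zero boundary values. The sufficiency holds on Lipschitz domains and allows $q=\infty$, so that no upper growth bound is needed at $p=d-1$.
\end{abstract}

\maketitle
{\small\noindent\textbf{Keywords:} Lavrentiev gap, convex vectorial integrands, star-shaped domains

\noindent\textbf{MSC 2020:} 49K40, 49J45, 52A30}

\section{Introduction}
Let $\Omega\subset\R^d$ be bounded and open. We are interested in functionals
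\begin{equation}\label{eq:F}
F(u)=\int_\Omega J(x,\D u)\dx,\qquad u:\Omega\to\R^m,
\end{equation}
whose integrand is convex in the second variable and satisfies
$$|\xi|^p\le J(x,\xi)\le C(|\xi|^q+1).$$
A map in $g+W^{1,p}_0(\Omega)^m$ need not be a limit in energy of maps in $g+C_c^\infty(\Omega)^m$. One then speaks of a Lavrentiev gap. If even the infima of $F$ over the two classes differ, the Lavrentiev phenomenon \cite{L} occurs.

The classical examples for \eqref{eq:F} are due to Zhikov \cite{Z}; see also \cite{ELM,BDS}. They exploit an $x$-dependence that is too rough for mollification. This mechanism is excluded by a stability estimate, which compares $J(x,\xi)$ with the values at distance $\delta$ when $|\xi|\lesssim\delta^{-d/p}$. For scalar problems, and for integrands that are isotropic or split over the components, estimates of this type rule out a gap on every Lipschitz domain \cite{BGS,BCM}. For recent sharp results in the scalar case we refer to \cite{HO}, and for autonomous scalar problems to \cite{BMT,B}.

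Less is known for general vectorial integrands. After earlier work in \cite{K,RS}, Koch, Ruf and Sch\"affner \cite{KRS} proved that under the stability estimate there is no gap on a Lipschitz domain if
\begin{equation}\label{eq:KRS}
p<d-1,\ \ q\le\frac{(d-1)p}{d-1-p},\qquad\text{or}\qquad p=d-1,\ \ q<\infty.
\end{equation}
If $p>d-1$ or $d=2$ they need no upper growth bound. Their restrictions come from gluing local approximations, and they observe that no gluing is needed when $\Omega$ is star-shaped with respect to a ball. This leaves the question for which domains the growth restriction can be dropped.

We answer it for all domains of class $C^{1,\beta}$. If $\frac1p-\frac1q>\frac1{d-1}$, then \emph{every} such domain that is not star-shaped with respect to a ball carries a stable integrand with the Lavrentiev phenomenon, provided $m$ is large. This applies to spherical shells and solid tori, and also to domains that are star-shaped only with respect to a single point. Conversely, there is no gap if $\frac1p-\frac1q\le\frac1{d-1}$. This includes the case $p=d-1$, $q=\infty$, which is missing from \eqref{eq:KRS}. Together the two results give a necessary and sufficient condition on $(\Omega,p,q)$.

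As in \cite{Z}, the counterexample pairs a Sobolev map with a divergence-free field. Because of the stability estimate, the pairing has to be controlled between nearby points and not only pointwise. We start from a point whose lines of sight touch $\partial\Omega$ with normals that have $0$ in their convex hull. The bad part of the pairing is carried to the boundary along thin tubes around these lines, and what is left is passed on to a smaller scale. The existence of the starting point is a statement in the spirit of Krasnosel'skii's theorem \cite{Kr}.

The positive result uses the scheme of \cite{KRS,RS}, and the choice of cut-off functions along good slices goes back to \cite{BC,BS}. We reach the endpoint by gluing after mollifying. The gluing error is then a difference of two averages at one scale, so no Sobolev embedding on the slices is needed.

Section \ref{sec:main} contains the assumptions, the results and some examples. The proofs are in Section \ref{sec:proofs}, except for the geometric lemma, which is proved in Appendix \ref{app}.

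\section{Statement of the main result}\label{sec:main}
Let $d\ge2$, $p\in[1,\infty)$, and let $\Omega\subset\R^d$ be bounded and open with Lipschitz boundary. We call $\Omega$ \emph{star-shaped with respect to a ball} if there is a ball $B$ with $[z,x]\subset\Omega$ for all $z\in B$, $x\in\Omega$. It is \emph{of class $C^{1,\beta}$}, $\beta\in(0,1]$, if $\Omega=\{\phi<0\}$ for some $\phi\in C^{1,\beta}(\R^d)$ with $\nabla\phi\ne0$ on $\{\phi=0\}$. In this case $\nu=\nabla\phi/|\nabla\phi|$ is the outer normal.

\begin{assumption}\label{ass}
The function $J:\Omega\times\R^{m\times d}\to[0,\infty]$ is jointly measurable, and:
\begin{enumerate}[label=(a\arabic*)]
\item $J(x,\cdot)$ is convex and lower semicontinuous for a.e.\ $x$;
\item $J(x,\xi)\ge|\xi|^p$ for a.e.\ $x$ and all $\xi$;
\item $\sup_{|\xi|\le\theta}J(\cdot,\xi)\in L^1(\Omega)$ for some $\theta>0$;
\item for each $M>1$ there are $C_M>0$ and $\alpha_M\in L^1(\Omega)$ such that
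$$J(x,\xi)\le C_M\Big(\essinf_{y\in\overline{B_\delta(x)}\cap\Omega}J(y,\cdot)\Big)^{**}(\xi)+\alpha_M(x)$$
whenever $\delta>0$ is small, $x\in\Omega$ and $|\xi|\le M\delta^{-d/p}$.
\end{enumerate}
\end{assumption}

This is the setting of \cite{KRS} without the upper growth bound. We say that $J$ has \emph{$q$-growth} if $J(x,\xi)\le C|\xi|^q+\alpha(x)$ with $\alpha\in L^1(\Omega)$. For $q=\infty$ this is no condition.

A boundary datum is \emph{admissible} if $g=g_1+g_2$, where
\begin{align*}
&g_1\in W^{1,p}(\Omega)^m,&&F(sg_1)<\infty\ \text{ for all }s\in\R,\\
&g_2\in C^1_c(\R^d)^m,&&F(s_0g_2)<\infty\ \text{ for some }s_0>1.
\end{align*}
This covers both classes of data in the theorems of \cite{KRS}. We say that $J$ has \emph{no gap} if for every admissible $g$ and every $u\in g+W^{1,p}_0(\Omega)^m$ there are $u_n\in g+C_c^\infty(\Omega)^m$ with $u_n\to u$ in $W^{1,p}(\Omega)^m$ and $F(u_n)\to F(u)$.

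\begin{theorem}\label{thm:main}
Let $\Omega$ be bounded, connected and of class $C^{1,\beta}$, and let $q\in[p,\infty]$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item For every $m$, each integrand with $q$-growth that satisfies Assumption \ref{ass} has no gap.
\item $\frac1p-\frac1q\le\frac1{d-1}$, or $\Omega$ is star-shaped with respect to a ball.
\end{enumerate}
\end{theorem}

Both implications hold in a stronger form. We begin with the necessity of (ii).

\begin{theorem}\label{thm:gap}
Let $q<\infty$ and $\frac1p-\frac1q>\frac1{d-1}$. There is $m_0=m_0(d,p,q,\beta)$ with the following property. Let $\Omega$ be bounded, connected, of class $C^{1,\beta}$ and not star-shaped with respect to a ball, and let $m\ge m_0$. Then there is a continuous integrand $J$ that satisfies Assumption \ref{ass} and $J(x,\xi)\le C(|\xi|^q+1)$, such that
$$\inf_{W^{1,p}_0(\Omega)^m}F\le\frac14<\frac34\le\inf_{C_c^\infty(\Omega)^m}F.$$
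\end{theorem}

For the sufficiency, Lipschitz regularity is enough and the growth need not be polynomial.

\begin{theorem}\label{thm:nogap}
Let $\Omega$ be bounded and open with Lipschitz boundary, and let $J$ satisfy Assumption \ref{ass}. Then $J$ has no gap in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item $\Omega$ is star-shaped with respect to a ball.
\item $J$ has $q$-growth for some $q\in[p,\infty]$ with $\frac1p-\frac1q\le\frac1{d-1}$.
\item There are a convex nondecreasing $\Psi:[0,\infty)\to[0,\infty)$ with $\Psi(1)>0$, a number $\theta'>0$ and $\alpha\in L^1(\Omega)$ such that, for a.e.\ $x$, we have $\Psi(|\xi|)\le J(x,\xi)$ for all $\xi$ and
\begin{equation}\label{eq:G}
J(x,\xi)\le\Psi(s)+\alpha(x)\quad\text{if }s\ge1\text{ and }|\xi|\le\theta's\,\Psi(s)^{-\frac1{d-1}}.
\end{equation}
\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} follows from these two results. If $q=\infty$ and its condition (ii) fails, one applies Theorem \ref{thm:gap} with a large finite exponent.

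\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item Case (i) of Theorem \ref{thm:nogap} is the classical dilation argument, anticipated in \cite{KRS}. Case (ii) is proved in \cite{KRS} except when $p=d-1\ge2$ and $q=\infty$.
\item Our $m_0$ is large, and we do not determine its least value. Nor do we classify domains that are merely Lipschitz.
\item The dependence on $x$ cannot be removed from Theorem \ref{thm:gap}; see Example \ref{ex}(2). We do not obtain a classification for autonomous integrands.
\end{enumerate}
\end{remark}

\begin{example}\label{ex}
\begin{enumerate}
\item On the shell $\{1<|x|<2\}$, statement (i) of Theorem \ref{thm:main} holds exactly when $\frac1p-\frac1q\le\frac1{d-1}$.
\item The domain $\Omega=\{0\}\cup\{x\ne0:(|x|^2-1)^3+x_d^2/|x|^2<\frac14\}$ is smooth, and $\lambda\overline\Omega\subset\Omega$ for $0<\lambda<1$. By dilation and mollification, autonomous integrands have no gap for $g=0$. However, the boundary points $\pm x$ with $|x|=1$ have the same tangent plane and opposite normals. So $\Omega$ is not star-shaped with respect to a ball, and Theorem \ref{thm:gap} applies.
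\item Let $d=3$. Every convex, lower semicontinuous $J(\xi)\ge|\xi|^2$ that is finite near $0$ has no gap on any Lipschitz domain. An example is $|\xi|^2$ under the constraint that the trace-free symmetric part of $\xi$ has norm at most one.
\end{enumerate}
\end{example}

\section{Proofs}\label{sec:proofs}
We write $M_\e f(x)$ for the average of $f$ over $B_\e(x)$, and $B_R=B_R(0)$. The letter $c$ denotes constants that do not depend on the small scales $\e$ and $r$.

\subsection{Construction of cut-off functions}
\begin{lemma}\label{l:partition}
Let $0\le w\in L^1(\R^d)$ and $a>0$. There are numbers $\eta_\e\to0$ and, for small $\e$, smooth partitions of unity $(\varphi_i)_{i\in\mathbb Z^d}$ such that $\supp\varphi_i\subset Q_i:=ai+[-a,a]^d$, $|\nabla\varphi_i|\le c/a$, and
$$\e^{d-1}M_\e w\le\eta_\e\quad\text{on }\{\nabla\varphi_i\ne0\}.$$
\end{lemma}
\begin{proof}
Put $m_\e(s)=\sum_{j=1}^d\sup_{\{x_j=s\}}\e^{d-1}M_\e w$. This function is continuous, since $M_\e w$ is uniformly continuous. For $x_j=s$ we have $\e^{d-1}M_\e w(x)\le c\e^{-1}\int_{\{|y_j-s|<\e\}}w$, so $\|m_\e\|_{L^1(\R)}\le c\|w\|_{L^1}$. If $w$ is bounded and has bounded support, then $\|m_\e\|_{L^1}=O(\e^{d-1})$. By density, $\|m_\e\|_{L^1}\to0$ for every $w$.

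Let $\eta_\e=\|m_\e\|_{L^1}^{1/2}+\e$. For small $\e$, the complement of the open set $E=\{m_\e<\eta_\e\}$ has measure at most $a/4$. Choose $\zeta_k\in C_c^\infty(E\cap(ka,(k+1)a))$ with $0\le\zeta_k\le2/a$ and $\int\zeta_k=1$. Set $\psi_k(s)=\int_{-\infty}^s(\zeta_{k-1}-\zeta_k)$ and $\varphi_i(x)=\prod_j\psi_{i_j}(x_j)$. If $\nabla\varphi_i(x)\ne0$, then some coordinate of $x$ lies in $E$.
\end{proof}

\subsection{Approximation results}
\begin{lemma}\label{l:approx}
Let $v\in W^{1,p}_0(\Omega)^m$, extended by zero, and let $0\le w\in L^1(\R^d)$. For small $\e$ there are $v_\e\in C_c^\infty(\Omega)^m$ with $\D v_\e=K_\e\D v+R_\e$ in $\Omega$. Here $K_\e f(x)$ is the integral of $f$ against a probability density bounded by $c\e^{-d}\one_{B_\e(x)}$, and
\begin{equation}\label{eq:R}
|R_\e|\le c\e M_\e|\D v|\;\one_{\{\e^{d-1}M_\e w\le\eta_\e\}},\qquad\eta_\e\to0.
\end{equation}
If $\Omega$ is star-shaped with respect to a ball, one can take $R_\e=0$.
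\end{lemma}
\begin{proof}
Let $\varrho$ be a standard mollifier supported in $B_1$. As $\partial\Omega$ is Lipschitz, there are $a,c_0\in(0,\frac12)$ and vectors $n_i$ with $|n_i|\le\frac12$ such that, for small $\e$,
$$B_{c_0\e}(x+\e n_i)\cap\Omega=\emptyset\quad\text{if }x\in Q_i\text{ and }\dist(x,\R^d\setminus\Omega)<c_0\e.$$
Put $v_i(x)=\int\varrho(z)v(x+\e n_i+c_0\e z)\,\mathrm dz$. With $\varphi_i$ from Lemma \ref{l:partition}, the map $v_\e=\sum_i\varphi_iv_i$ belongs to $C_c^\infty(\Omega)^m$, and
$$\D v_\e=\sum_i\varphi_i\D v_i+\sum_i(v_i-M_\e v)\otimes\nabla\varphi_i.$$
The first sum has the form $K_\e\D v$. Poincar\'e's inequality on $B_\e(x)$ gives $|v_i-M_\e v|\le c\e M_\e|\D v|$, which proves \eqref{eq:R}.

If $\Omega$ is star-shaped with respect to $B_{2a}$, let $\delta=\e/(2\operatorname{diam}\Omega)$ and
$$v_\e(x)=\frac1{1+\delta}\int\varrho(z)\,v\big((1+\delta)x-\delta az\big)\,\mathrm dz.$$
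If $v_\e(x)\neq0$, then $B_{\delta a/(1+\delta)}(x)\subset\Omega$. Moreover, $\D v_\e$ has the form $K_\e\D v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nogap}]
Case (ii) is case (iii) with $\Psi(s)=s^p$. Indeed, \eqref{eq:G} follows from (a3) if $p\ge d-1$, and from $q$-growth otherwise. So we consider (i) and (iii).

\textbf{Step 1:} Reduction.
Let $u=g+v$ with $g=g_1+g_2$ admissible. If $F(u)=\infty$, the claim follows from Fatou's lemma and the density of $C_c^\infty$. Assume $F(u)<\infty$, and put $\vartheta=(1-1/s_0)/3$. By convexity, for every $s\in\R$ there is $\Gamma_s\in L^1(\Omega)$ with $\Gamma_s\ge J(\cdot,0)$ and
\begin{equation}\label{eq:star}
J(x,\D g_2+s\D g_1+\xi+\zeta)\le\Gamma_s(x)+J(x,\zeta/\vartheta)\quad\text{for }|\xi|\le\vartheta\theta\text{ and all }\zeta.
\end{equation}
Hence $F(g)<\infty$, and $\D g(x)$ is an interior point of the domain of $J(x,\cdot)$ for a.e.\ $x$. Convexity and Fatou's lemma give $F(g+t^2v)\to F(u)$ as $t\uparrow1$. It therefore suffices to approximate $g+t^2v$ for fixed $t\in(0,1)$.

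In case (iii) let $h=\max\{1,|\D v|/2\}$, and let $w$ equal $\Psi(h)$ on a bounded neighbourhood of $\overline\Omega$ and $0$ elsewhere. Then $w\in L^1$, because $F(u)$ and $F(g)$ are finite. In case (i) let $w=0$. Take $v_\e$ from Lemma \ref{l:approx} and put $u_\e=g+t^2v_\e$.

Both $K_\e\D v-\D v$ and $R_\e$ tend to $0$ a.e.\ and in $L^p$. So $u_\e\to g+t^2v$ in $W^{1,p}$. The limit gradient $t^2\D u+(1-t^2)\D g$ lies in the interior of the domain of $J(x,\cdot)$, so $J(x,\D u_\e)$ converges a.e.\ to the right limit. By Vitali's theorem it remains to prove equi-integrability.

\textbf{Step 2:} Equi-integrability.
Let $P=\D g_2+t\D v\in L^p(\R^d)^{m\times d}$. On $\Omega$ we have $P=t\D u+(1-t)(\D g_2-\frac t{1-t}\D g_1)$, so $J(\cdot,P)\in L^1(\Omega)$ by \eqref{eq:star}. Write $\D u_\e=tK_\e P+(1-t)X_\e$, where
$$X_\e=\D g_2+\frac{\D g_1}{1-t}+\frac t{1-t}(\D g_2-K_\e\D g_2)+\frac{t^2}{1-t}R_\e.$$
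By convexity we may treat $K_\e P$ and $X_\e$ separately.

Fix $x$, and let $\underline J$ be the biconjugate in (a4) for $\delta=\e$. For a.e.\ $y\in B_\e(x)\cap\Omega$ we have $\underline J\le J(y,\cdot)$. This is clear at rational matrices. It extends to the interior of the domain of $J(y,\cdot)$ by continuity, and to its boundary along rays from $0$.

For a.e.\ $y\in B_\e(x)\setminus\Omega$ we have $P(y)=\D g_2(y)$. If $\e$ is small, \eqref{eq:star} then gives $\underline J(P(y))\le2\Gamma_0(y')$ for a.e.\ $y'\in B_\e(x)\cap\Omega$. The latter set has measure at least $c^{-1}\e^d$. Since $|K_\e P|\le c\e^{-d/p}$, condition (a4) and Jensen's inequality yield
$$J(x,K_\e P)\le cM_\e\big[(J(\cdot,P)+\Gamma_0)\one_\Omega\big](x)+\alpha_M(x).$$
The right-hand side converges in $L^1(\Omega)$.

Next, $K_\e\D g_2\to\D g_2$ uniformly. So \eqref{eq:star} gives $J(x,X_\e)\le\Gamma_{1/(1-t)}(x)+J(x,c_tR_\e)$ with a constant $c_t$. This settles case (i). In case (iii) put $T=M_\e h\ge1$, so that $\Psi(T)\le M_\e w$ in $\Omega$. Where $R_\e\ne0$, \eqref{eq:R} gives $\e^{d-1}\Psi(T)\le\eta_\e$, and therefore
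$$|c_tR_\e|\le c\e T\le c\,\eta_\e^{\frac1{d-1}}\,T\,\Psi(T)^{-\frac1{d-1}}.$$
For small $\e$, \eqref{eq:G} shows that $J(x,c_tR_\e)\le M_\e w+|\alpha|+J(x,0)$. This bound also converges in $L^1(\Omega)$.
\end{proof}

\subsection{Building blocks for the counterexample}
From now on the hypotheses of Theorem \ref{thm:gap} are in force. They imply
$$p<d-1\qquad\text{and}\qquad\gamma:=(d-1)\Big(\frac1p-\frac1q\Big)-1>0.$$
Take $z,b_i,\nu_i,\tau_i,a_i$ from Lemma \ref{l:geo}. Choose orthonormal coordinates in which $z=0$, $\nu_0=\pm e_d$ and, if $0\in\partial\Omega$, no coordinate of $\nu(0)$ is positive. There is $K\ge1$ such that for all $i$
\begin{equation}\label{eq:K}
\nabla\phi(sb_i)\cdot(\xi+sKa_i)<0\quad\text{if }\xi\in[1,2]^d,\ s\in[0,1],\ sb_i\in\partial\Omega.
\end{equation}
For $s$ near $0$ this follows from the choice of coordinates and Lemma \ref{l:geo}(iii). For the other $s$ it holds once $K$ is large. Put $\Lambda=(K+1)/\tau_0\ge4$.

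We work at a small scale $r$ and write $t=r^\kappa$. The parameters are chosen in this order.
\begin{itemize}
\item The exponents $A,C,C',C_0,\dots$ depend only on $d$, $p$ and earlier exponents. Only finitely many occur.
\item Then $\kappa>0$ is taken small in terms of these exponents and of $q,\beta$. Thus each positive power of $r$ that appears below beats each $t^{-C}$.
\item Finally $r$ is small in terms of everything, including $\Omega$. Thus factors $c$ can be absorbed in $t^{-1}$.
\end{itemize}

\smallskip\noindent\emph{Moves and states.}
We shall produce a sequence of \emph{moves} $\mu$. Each consists of a scalar function $u_\mu\in C_c^\infty(\Omega)$ and a bounded field $\sigma_\mu$ with $\operatorname{div}\sigma_\mu=0$ in $\Omega$. A \emph{state} $(\rho,S)$ consists of a probability density $\rho\in C_c^\infty(\Omega)$ and bounded Borel fields $S_\mu:\Omega\to\R^d$, finitely many of them nonzero, such that
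\begin{equation}\label{eq:state}
\sum_\mu S_\mu(y)\cdot\nabla u_\mu(x)\le\rho(x)\qquad\text{for all }x,y\in\Omega.
\end{equation}
We put $|S|=\sum_\mu|S_\mu|$, and say that $S$ is \emph{carried by} $Y$ if it vanishes outside $Y$. There are three operations.

\emph{Splitting.} For a Borel function $\chi:\Omega\to[0,1]$, replace $(\rho,S)$ by the two states $(\rho,\chi S)$ and $(\rho,(1-\chi)S)$.

\emph{Moving.} Let $\rho'\in C_c^\infty(\Omega)$ be a probability density with $\rho'-\rho=\partial_ef$, where $|e|=1$ and $f\in C_c^\infty(\Omega)$. Let $Z$ be a Borel set that carries $S$ and satisfies $\partial_e\one_Z=0$ in $\Omega$. Define a new move by
\begin{equation}\label{eq:move}
\lambda_\mu=t^{-1}\max\{1,\|\nabla f\|_{L^p}\},\qquad u_\mu=f/\lambda_\mu,\qquad\sigma_\mu=\lambda_\mu\one_Z\,e.
\end{equation}
Replace $\rho$ by $\rho'$ and add the entry $S_\mu=\sigma_\mu$ to $S$. The result is a state, because the new term in \eqref{eq:state} is $\one_Z(y)(\rho'-\rho)(x)$. In all other states, $S_\mu=0$.

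\emph{Retiring.} A state may be put aside for good if $S$ vanishes near $\supp\rho$ and its \emph{cost} is small:
\begin{equation}\label{eq:retire}
\int_\Omega|S(y)|\dist(y,\supp\rho)^{-d/p}\dy\le t^{d+1}.
\end{equation}

\smallskip
We start from a state with $S=0$. Hence at every stage the entries $S_\mu$ of all states, including those put aside, sum to $\sigma_\mu$. Also $|S_\mu|\le\lambda_\mu$ and $\|\nabla u_\mu\|_{L^p}\le t$.

Costs will be estimated as follows. Suppose $Z$ lies in a cylinder of radius $R$ whose axis contains $x_0$, that $\supp\rho\subset B_R(x_0)$, and that $D\ge2R$. Since $p<d$,
\begin{equation}\label{eq:tail}
\int_{Z\setminus B_D(x_0)}\dist(y,\supp\rho)^{-d/p}\dy\le cR^{d-1}D^{1-d/p}.
\end{equation}

Fix a probability density $\psi\in C_c^\infty((1,2))$. For $s\in(0,\infty)^d$ let $\rho_s(x)=\prod_js_j^{-1}\psi(x_j/s_j)$, and abbreviate $\rho_{[h]}=\rho_{(h,\dots,h)}$. A state is \emph{local of order $C$} at scale $r$ if
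$$\rho=\rho_s\text{ with }s\in[rt^C,r]^d,\qquad S\text{ is carried by }B_{rt^{-C}},\qquad|S|\le t^{-C}r^{\frac dp-d}.$$
Note that $[rt^C,2r]^d\subset\Omega$. This is clear if $0\in\Omega$. Otherwise $\phi\le-|\nabla\phi(0)|rt^C+cr^{1+\beta}<0$ on this cube.

\begin{lemma}\label{l:reshape}
Let $(\rho_s,S)$ be local of order $C\ge1$, and let $s'\in[rt^C,r]^d$ differ from $s$ only in the $j$-th entry. Let $S$ be carried by a Borel set $E$ with $E+\R e_j=E$. One move and one retirement turn this state into a state $(\rho_{s'},S')$ that is local of some order $C'\ge C$ and carried by $E$. Moreover $|S'|\le|S|+\lambda_\mu$, and with $\underline s$ the smallest entry of $s$ and $s'$,
$$\lambda_\mu\le t^{-2}(r/\underline s)^d\,r^{\frac dp-d}.$$
\end{lemma}
\begin{proof}
Let $f$ be the primitive of $\rho_{s'}-\rho_s$ in $x_j$ that vanishes for $x_j<0$. It is supported in $[rt^C,2r]^d$ and $|\nabla f|\le c\underline s^{-d}$. This gives the bound for $\lambda_\mu$. Move with $e=e_j$ and $Z=E\cap(B_R+\R e_j)$, where $R=rt^{-C}$. Split off the part outside $B_D$, where $D=rt^{-C'}$. It consists of $\sigma_\mu$ alone, so by \eqref{eq:tail} its cost is at most
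$$c\lambda_\mu R^{d-1}D^{1-d/p}\le t^{-3-(2d-1)C+(d/p-1)C'}.$$
For large $C'$ this part can be retired, and the rest is local of order $C'$.
\end{proof}

The next lemma is where the shape of $\Omega$ is used. Put $\omega=2/(2+\beta)$, so that $\omega<1<\omega(1+\beta)$. Fix an integer $n$ with $(1-\omega)(d-1-p)>2/n$.

\begin{lemma}\label{l:wire}
Let $(\rho_{[\e]},S)$ be local of order $C\ge1$ and carried by $\{|y_d|\ge\Lambda\e\}$. With at most $(d+1)n$ moves it can be turned into at most $(d+1)n$ retired states.
\end{lemma}
\begin{proof}
\textbf{Step 1:} Choice of a boundary point.
If $|y_d|\ge\Lambda\e$, then $y\cdot\nu_i\ge(K+1)\e$ for some $i$. Indeed, either $y\cdot\nu_0\ge\Lambda\e$, or $\sum_{i\ge1}\tau_i\,y\cdot\nu_i=-\tau_0\,y\cdot\nu_0\ge(K+1)\e$. After splitting into $d+1$ states we may assume that $S$ is carried by
$$Y=\{y\in\overline{B_R}:y\cdot\nu_i\ge(K+1)\e\},\qquad R=rt^{-C}.$$
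If $b_i=0$, then $\phi\ge|\nabla\phi(0)|\e-cR^{1+\beta}>0$ on $Y$. Hence $S=0$ and there is nothing to do. Let $b:=b_i\ne0$, and put
$$b'=b+K\e a_i,\qquad e=b'/|b'|,\qquad\ell_j=r^{\omega j/n}\quad(0\le j\le n).$$

\textbf{Step 2:} The density can travel along $b'$, but $Y$ is blocked.
For $\xi\in[1,2]^d$ and $s\in[0,1]$,
$$\phi(\e\xi+sb')=\phi(sb)+\e\nabla\phi(sb)\cdot(\xi+sKa_i)+O(\e^{1+\beta}).$$
We have $\phi(sb)\le0$. Near the compact set of $s$ with $\phi(sb)=0$, the coefficient of $\e$ is uniformly negative by \eqref{eq:K}. Away from this set, $\phi(sb)$ is uniformly negative. Thus
\begin{equation}\label{eq:tube}
[\e,2\e]^d+[0,1]b'\subset\Omega.
\end{equation}
For $y\in Y$ write $y+(1-2\ell_n)b'=b+w$. Then $|w|\le c\ell_n$, and $w\cdot\nu_i\ge\e$ because $b\cdot\nu_i=0$. Hence
$$\phi(b+w)\ge|\nabla\phi(b)|\e-cr^{\omega(1+\beta)}>0.$$
Let $Z=Y+(-\infty,1-2\ell_n]b'$. On each line parallel to $e$, the set $Z$ is either empty or a half-line whose endpoint lies outside $\overline\Omega$. So $\partial_e\one_Z=0$ in $\Omega$.

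\textbf{Step 3:} Transport in $n$ stages.
Let $x^j=(1-\ell_j)b'$ and $\rho^j=\rho_{[\e]}(\cdot-x^j)$. The balls $B^j=B_{|b|\ell_j/4}(x^j)$ are pairwise disjoint, $Y\subset B^0$, and $Z\cap B^n=\emptyset$. For $1\le j\le n$ we have $\rho^j-\rho^{j-1}=\partial_ef_j$, where
$$f_j(x)=-\int_{|x^{j-1}|}^{|x^j|}\rho_{[\e]}(x-se)\,\mathrm ds.$$
By \eqref{eq:tube}, $f_j\in C_c^\infty(\Omega)$. Moreover $|\nabla f_j|\le c\e^{-d}$ and $|\supp f_j|\le c\e^{d-1}\ell_{j-1}$. So, for a suitable $C'$, the amplitude \eqref{eq:move} belonging to $f_j$ is at most
$$H_j:=t^{-C'}r^{-d}(r^{d-1}\ell_{j-1})^{1/p}.$$
With $\ell_{-1}:=1$ we also have $|S|\le H_0$.

Suppose we hold a state with density $\rho^{j-1}$ that is carried by $Z\cap B^{j-1}$ and bounded by $H_{j-1}$. This is true for $j=1$. Move it using $f_j$ and $Z$, and keep the part in $B^j$. That part consists of the new field alone, so it is bounded by $H_j$. The rest is bounded by $2H_{j-1}$. Since $\ell_{j-2}\le r^{-2/n}\ell_j$ and $\ell_j\ge r^\omega$, \eqref{eq:tail} bounds its cost by
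\begin{align*}
cH_{j-1}R^{d-1}\ell_j^{1-d/p}&\le t^{-C''}\big(r^{d-1-p}\ell_{j-2}\ell_j^{p-d}\big)^{1/p}\\
&\le t^{-C''}r^{[(1-\omega)(d-1-p)-2/n]/p}\le t^{d+1}.
\end{align*}
We retire it. After stage $n$ nothing is left, because $Z\cap B^n=\emptyset$.
\end{proof}

We can now pass from one scale to the next. Let $C_0$ be the larger of $d+3$ and the order $C'$ that Lemma \ref{l:reshape} gives for $C=1$. Put $L=2d+2+2(d+1)n$.

\begin{proposition}\label{p:generation}
Let $(\rho_{[r]},S)$ be local of order $C_0$ at scale $r$, and let $h=rt$. With fewer than $L$ moves it can be turned into fewer than $L$ retired states and one state $(\rho_{[h]},S')$ that is local of order $C_0$ at scale $h$. The new moves $\mu$ and the retired states $(\rho,\tilde S)$ satisfy
\begin{equation}\label{eq:crude}
\lambda_\mu+\|\nabla u_\mu\|_{L^\infty}\le r^{-d-1},\qquad\|\tilde S\|_{L^{q'}}\le r^{\gamma/2}.
\end{equation}
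\end{proposition}
\begin{proof}
\textbf{Step 1:} Concentration.
Apply Lemma \ref{l:reshape} $d$ times with $E=\R^d$ to change $\rho_{[r]}$ into $\rho_{[h]}$. The resulting state is local of some order $C_1\ge C_0$. It is bounded by
$$(t^{-C_0}+dt^{-d-2})r^{\frac dp-d}\le2t^{-C_0}r^{\frac dp-d}\le(h^\kappa)^{-C_0}h^{\frac dp-d}.$$
Its part in $(-\Lambda h,\Lambda h)^d$ is therefore local of order $C_0$ at scale $h$, and we take this part as $S'$. The part in $\{|y_d|\ge\Lambda h\}$ is retired by Lemma \ref{l:wire}. The remaining part is carried by
$$E=\Big\{\Lambda h\le\max_{j<d}|y_j|\le R\Big\},\qquad R=rt^{-C_1}.$$

\textbf{Step 2:} Flattening.
Let $A=p(dC_1+2d+2)$ and $\e=ht^A$. Apply Lemma \ref{l:reshape} with $j=d$ and this set $E$ to pass from $\rho_{[h]}$ to $\rho_s$, where $s=(h,\dots,h,\e)$. Here we need a better bound for the amplitude. For $j<d$ we have $|\partial_jf|\le ch^{-d}$ on a set of measure at most $ch^d$, while $\partial_df=\rho_s-\rho_{[h]}$. Hence
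$$\|\nabla f\|_{L^p}\le ch^{\frac dp-d}t^{-A(1-1/p)},$$
and the new state is bounded by $2t^{-C_1-A(1-1/p)}r^{d/p-d}$.

The slab $E\cap\{|y_d|<\Lambda\e\}$ has measure at most $cR^{d-1}\e$ and distance at least $h$ from $\supp\rho_s$. So the part of the state in this slab has cost at most
$$c\,t^{-C_1-A(1-1/p)}r^{\frac dp-d}\cdot t^{A-(d-1)C_1}r^d\cdot t^{-d}r^{-\frac dp}=c\,t^{A/p-dC_1-d}\le t^{d+1}.$$
We retire it. What is left is carried by $\{|y_d|\ge\Lambda\e\}$, a set that is invariant under translations along $e_1,\dots,e_{d-1}$. By $d-1$ applications of Lemma \ref{l:reshape} we change its density into $\rho_{[\e]}$. Lemma \ref{l:wire} then retires it.

\textbf{Step 3:} Proof of \eqref{eq:crude}.
For some exponent $C$, every function $f$ used above satisfies $|\nabla f|\le t^{-C}r^{-d}$. This gives the first bound. Every state above is bounded by $t^{-C}r^{(d-1)/p-d}$ and carried by a cylinder of radius $rt^{-C}$. Thus
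$$\|\tilde S\|_{L^{q'}}\le ct^{-dC}r^{\frac{d-1}p-d+\frac{d-1}{q'}}=ct^{-dC}r^\gamma\le r^{\gamma/2}.\qedhere$$
\end{proof}

\subsection{Construction of the integrand}
\begin{proof}[Proof of Theorem \ref{thm:gap}]
We may assume $\kappa\le\gamma/2$. Let $r_0$ be small, $r_{k+1}=r_k^{1+\kappa}$ and $t_k=r_k^\kappa$. All sums that are called small below tend to $0$ as $r_0\to0$.

\textbf{Step 1:} The moves.
At scale $r_0$ start with the state $(\rho_*,0)$, where $\rho_*=\rho_{(r_0/4,r_0,\dots,r_0)}$. Apply Lemma \ref{l:reshape} with $C=1$ and $E=\R^d$ to reach the density $\rho_{[r_0]}$, and call this first move $*$. The supports of $\rho_*$ and $\rho_{[r_0]}$ are disjoint. Choose $\chi\in C_c(\Omega\cap B_{r_0/t_0};[0,1])$ that equals $1$ on $\supp\rho_*$ and $0$ on $\supp\rho_{[r_0]}$. Split with $\chi$ and put aside the part $\chi\sigma_*=\lambda_*\chi e_1$. Note that
\begin{equation}\label{eq:first}
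\lambda_*\chi\,\partial_1u_*=\chi(\rho_{[r_0]}-\rho_*)=-\rho_*.
\end{equation}

The other part is local of order $C_0$. Apply Proposition \ref{p:generation} to it at the scales $r_0,r_1,\dots$ in turn. The moves and retired states made at scale $r_k$ form \emph{generation $k$}. We count $*$ and the state retired with it in generation $0$; they satisfy \eqref{eq:crude} for the same reasons. Each generation has at most $L$ moves and at most $L$ retired states.

\textbf{Step 2:} The map $u$.
Fix $N$ with $(d+1)(1+\kappa)^{-N}\le\kappa/4$. Then
\begin{equation}\label{eq:sep}
L\sum_{j\le k-N}r_j^{-d-1}\le2Lt_k^{-1/4}\le t_k^{-1/2}.
\end{equation}
Let $m_0=1+LN$, which depends only on $d,p,q,\beta$. Give each move an index $i(\mu)\le m_0$ in such a way that only $*$ has index $1$, and the generations of distinct moves with the same index differ by at least $N$. Put
$$u=\sum_\mu u_\mu e_{i(\mu)}\in W^{1,p}_0(\Omega)^m,\qquad\widehat S=\sum_\mu e_{i(\mu)}\otimes S_\mu.$$
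The norm $\|\D u\|_{L^p}\le L\sum_kt_k$ is small.

Let $(\rho,S)$ be a retired state of generation $k$. We claim that for a.e.\ $x$ and all $y$
\begin{equation}\label{eq:pair}
\widehat S(y):\D u(x)\le\rho(x)+t_k^{-1/2}|S(y)|+A_k(x),
\end{equation}
where
$$A_k=\sum_{j>k-N}t_j^{-1/2}\sum_{\mu'\text{ of generation }j}|\nabla u_{\mu'}|.$$
By \eqref{eq:state} we only have to bound the terms $S_\mu(y)\cdot\nabla u_{\mu'}(x)$ with $\mu\ne\mu'$ and $i(\mu)=i(\mu')$. Here $\mu$ has generation at most $k$. Let $j$ be the generation of $\mu'$. By \eqref{eq:crude} and \eqref{eq:sep}, the terms with $j\le k-N$ sum to at most $t_k^{-1/2}|S(y)|$. If $j>k-N$, then $\mu$ has generation at most $j-N$. By $|S_\mu|\le\lambda_\mu$, \eqref{eq:crude} and \eqref{eq:sep}, these terms sum to at most $A_k(x)$. This proves \eqref{eq:pair}. Note that $\sum_k\|A_k\|_{L^1}\le c\sum_j(j+N)t_j^{1/2}$ is small.

\textbf{Step 3:} The integrand.
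For a retired state $\iota=(\rho,S)$ of generation $k$, and for $y$ with $S(y)\ne0$, define
$$\Delta(y)=t_k\dist(y,\supp\rho),\qquad W_\iota(y)=|S(y)|\Delta(y)^{-d/p}+t_k^{-\frac1{q-1}}|S(y)|^{q'}.$$
Set $W_\iota=0$ elsewhere. By \eqref{eq:retire} and \eqref{eq:crude} we have $\int W_\iota\le2t_k$. Also $W_\iota\ge t_k^{-1/2}|S|$. With the convention $\sup\emptyset=0$, let
$$J_\iota(x,\xi)=\sup_{y:\,S(y)\ne0}\exp\Big(-\frac{|x-y|}{\Delta(y)}\Big)\big(\widehat S(y):\xi-W_\iota(y)\big)_+.$$
This function is convex in $\xi$. It is continuous, since $S$ is bounded and $\Delta$ is bounded below. Young's inequality gives $0\le J_\iota\le t_k|\xi|^q$. Finally, put
$$J(x,\xi)=|\xi|^p+G(x,\xi)+\sum_\iota J_\iota(x,\xi),\qquad G(x,\xi)=\big(\rho_*(x)+\lambda_*\chi(x)\xi_{11}\big)_+.$$
Then $J$ is continuous, convex in $\xi$, and satisfies $|\xi|^p\le J\le C(|\xi|^q+1)$.

To check (a4), fix $x$ and $\delta$. Define $\underline J_\iota(\xi)$ like $J_\iota(x,\xi)$, with $|x-y|+\delta$ in place of $|x-y|$. The finite convex function $\underline J=|\cdot|^p+\sum_\iota\underline J_\iota$ lies below $J(x',\cdot)$ whenever $|x'-x|\le\delta$. Hence it lies below the biconjugate in (a4). A point $y$ contributes to $J_\iota(x,\xi)$ only if $|S(y)||\xi|>W_\iota(y)$, which forces $\Delta(y)^{-1}\le|\xi|^{p/d}$. So for $|\xi|\le M\delta^{-d/p}$,
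$$J_\iota(x,\xi)\le\exp(\delta|\xi|^{p/d})\,\underline J_\iota(\xi)\le\exp(M^{p/d})\,\underline J_\iota(\xi).$$
Since $G\le c(1+|\xi|^p)$, condition (a4) follows.

\textbf{Step 4:} The two infima.
By \eqref{eq:first}, $G(x,\D u)=0$. For $x\in\supp\rho$ the exponential in $J_\iota$ is at most $e^{-1/t_k}$. Thus \eqref{eq:pair} gives $J_\iota(x,\D u)\le e^{-1/t_k}\rho(x)+A_k(x)$. For small $r_0$ we obtain
$$F(u)\le\|\D u\|_{L^p}^p+L\sum_k\big(e^{-1/t_k}+\|A_k\|_{L^1}\big)\le\frac14.$$

Now let $\varphi\in C_c^\infty(\Omega)^m$. Summing over the generations before $k$, we have
$$\sum_\mu e_{i(\mu)}\otimes\sigma_\mu=\lambda_*\chi\,e_1\otimes e_1+\sum_\iota\widehat S_\iota+\widehat S^{(k)},$$
where $S^{(k)}$ belongs to the local state at scale $r_k$. The left-hand side is divergence free in $\Omega$, and $\|S^{(k)}\|_{L^1}\le ct_k^{-(d+1)C_0}r_k^{d/p}\to0$. We test with $\varphi$ and let $k\to\infty$. Taking $y=x$ in the definition of $J_\iota$ then gives
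$$-\int_\Omega\lambda_*\chi\,\partial_1\varphi^1\dx=\sum_\iota\int_\Omega\widehat S_\iota:\D\varphi\dx\le\sum_\iota\int_\Omega\big(J_\iota(x,\D\varphi)+W_\iota\big)\dx.$$
On the other hand, $\int_\Omega G(x,\D\varphi)\dx\ge1+\int_\Omega\lambda_*\chi\,\partial_1\varphi^1\dx$. Together these show
$$F(\varphi)\ge1-\sum_\iota\int_\Omega W_\iota\dx\ge1-2L\sum_kt_k\ge\frac34.\qedhere$$
\end{proof}

\appendix
\section{Domains that are not star-shaped with respect to a ball}\label{app}
\begin{lemma}\label{l:geo}
Let $\Omega$ be bounded, connected and of class $C^{1,\beta}$, but not star-shaped with respect to a ball. Then there are $z\in\overline\Omega$, points $b_0,\dots,b_d\in\partial\Omega$ (not necessarily distinct) with normals $\nu_i=\nu(b_i)$, weights $\tau_i\ge0$ and unit vectors $a_i$ such that
\begin{enumerate}[label=(\roman*)]
\item $\sum_i\tau_i=1$, $\tau_0>0$ and $\sum_i\tau_i\nu_i=0$;
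\item $[z,b_i]\subset\overline\Omega$ and $\nu_i\cdot(b_i-z)=0$;
\item $a_i\cdot\nu(b)<0$ for all $b\in[z,b_i]\cap\partial\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $z\in\overline\Omega$ consider the compact sets
$$V(z)=\{x:[z,x]\subset\overline\Omega\},\qquad\mathcal N(z)=\{\nu(b):b\in V(z)\cap\partial\Omega,\ \nu(b)\cdot(b-z)=0\}.$$

\textbf{Step 1:} There is $z$ with $0\in\conv\mathcal N(z)$.
If $z_j\to z$, then $\limsup_jV(z_j)\subset V(z)$. So $|V(\cdot)|$ is upper semicontinuous and attains its maximum on $\overline\Omega$ at some $z$. Suppose $0\notin\conv\mathcal N(z)$. Then the set of vectors $h$ with $h\cdot\nu<0$ for all $\nu\in\mathcal N(z)$ is open and nonempty. Fix such an $h$. We claim that for all small $\delta>0$,
\begin{equation}\label{eq:see}
(1-s)(z+\delta h)+sx\in\Omega\qquad\text{for all }x\in V(z),\ s\in[0,1).
\end{equation}

Otherwise there are $\delta_j\downarrow0$, $x_j\in V(z)$ and $s_j\in[0,1)$ with
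$$w_j:=y_j+(1-s_j)\delta_jh\notin\Omega,\qquad\text{where }y_j:=(1-s_j)z+s_jx_j\in V(z).$$
Along a subsequence, $x_j\to x\in V(z)$, and $y_j,w_j$ tend to a point $b\in[z,x]\cap\partial\Omega$. Since $\phi(y_j)\le0\le\phi(w_j)$, the mean value theorem gives $\nu(b)\cdot h\ge0$. So $\nu(b)\notin\mathcal N(z)$. As $[z,b]\subset\overline\Omega$, this means $\nu(b)\cdot(b-z)>0$. The ray from $z$ therefore leaves $\overline\Omega$ at $b$, and so $x=b$. Now $\phi(x_j)\le0\le\phi(w_j)$ and $w_j-x_j=(1-s_j)(z+\delta_jh-x_j)$. The mean value theorem gives $\nu(b)\cdot(z-b)\ge0$, a contradiction. This proves \eqref{eq:see}.

By \eqref{eq:see}, the open set $U=\{x:[z+\delta h,x]\subset\Omega\}$ is nonempty and contains $V(z)\cap\Omega$. It is contained in $V(z+\delta h)$. By maximality, and since $|\partial\Omega|=0$, the open set $U\setminus V(z)$ has measure zero and is thus empty. So $U=V(z)\cap\Omega$ is open and closed in $\Omega$, and $U=\Omega$.

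Hence $\Omega$ is star-shaped with respect to $z+\delta h$, for every $h$ in an open set and all sufficiently small $\delta>0$. The set of points with respect to which $\Omega$ is star-shaped is convex. We have just seen that it lies in no hyperplane, so it contains a ball. This contradicts the hypothesis.

\textbf{Step 2:} Conclusion.
Call a nondegenerate closed segment $I\subset\overline\Omega$ \emph{blocked} if $0$ lies in the convex hull of those normals at points of $I\cap\partial\Omega$ that are orthogonal to $I$.

If no segment is blocked, take $z$ from Step 1. Carath\'eodory's theorem gives $b_i$ and $\tau_i$ with (i) and (ii). If some segment is blocked, it contains a shortest blocked segment $I$. This follows from Carath\'eodory's theorem and compactness; the length cannot tend to zero because $\nu$ is continuous. In this case let $z$ be the midpoint of $I$, and choose $b_i\in I$ and $\tau_i$ with (i) and (ii). In both cases none of the segments $[z,b_i]$ is blocked.

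If $b_i=z$, take $a_i=-\nu(z)$. Otherwise, all normals at points of $(z,b_i]\cap\partial\Omega$ are orthogonal to the segment. If $z\in\partial\Omega$ and $\nu(z)$ is not orthogonal to it, then $\nu(z)$ cannot occur in a vanishing convex combination of these normals. Hence $0\notin\conv\nu([z,b_i]\cap\partial\Omega)$, and separation gives $a_i$.
\end{proof}

\end{document}
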